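\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title[Rational and elliptic curves on surfaces]{Counting rational and elliptic curves on surfaces, beyond Fermat}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $d$ we construct a smooth surface of degree $d$ in $\PP^3$ which carries rational and elliptic curves of total degree $7d^2$, against $3d^2$ for the Fermat surface of large degree. For $d\geq4$ this yields infinitely many smooth plane curves of degree $d$ over a fixed number field, each with at least $7d^2$ rational points. We also prove that $7$ is the sharp constant, in every degree, in the analogue of Segre's problem for abelian threefolds, when only curves with a non-degenerate Gauss map are counted.
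\end{abstract}

\maketitle

\section{Introduction}

Let $M(d)$ be the largest number of lines on a smooth complex surface of degree $d$ in $\PP^3$. Apart from $M(3)=27$, the only value on record is $M(4)=64$ (\cite{Segre}, \cite{RS15}). For quintics one has $85\leq M(5)\leq127$ by work of Yu--Zhu \cite{YZ} and Rams--Sch\"utt \cite{RS20}. In general,
\begin{equation}\label{eq:known}
3d^2\;\leq\;M(d)\;\leq\;11d^2-30d+18.
\end{equation}
The upper bound, due to Bauer and Rams \cite{BR}, refines the flecnodal argument of Salmon and Clebsch \cite{Clebsch}. The lower bound comes from the Fermat surface, which has been surpassed in only finitely many degrees (see \cite{BS}, \cite{YZ}).

Two other questions lie behind much of the interest in $M(d)$. First, lines are the simplest among the rational and elliptic curves on a surface. For $d\geq5$, Lang's conjecture predicts that such curves are finite in number, and one would like to know how large their union can be (cf.~\cite{Miyaoka}). On the Fermat surface of degree $d\geq9$ the union consists of the $3d^2$ lines, by a theorem of Green \cite{Green}. Secondly, a surface with $N$ lines has a family of plane sections with $N$ rational points each. Caporaso, Harris and Mazur \cite{CHM95} used this to bound from below the constants in their uniformity theorems \cite{CHM97}. For large $d$, the known surfaces give plane curves with $3d^2$ points in this way.

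The purpose of this note is to show that for both questions the Fermat surface is far from optimal.

\begin{theo}\label{thm1}
For every $d\geq1$ there is a smooth surface $X_d\subset\PP^3$ of degree $d$ on which a surface of degree $7d$ cuts out a reduced curve all of whose components have geometric genus at most one. In particular, $X_d$ contains rational and elliptic curves of total degree
\[
7d^2.
\]
\end{theo}

Although most of these curves are not lines, they serve the arithmetic application equally well.

\begin{theo}\label{thm2}
For every $d\geq4$ there are a number field $K$ and infinitely many smooth plane curves of degree $d$ over $K$, pairwise non-isomorphic over $\overline\QQ$, each of which has at least $7d^2$ points over $K$.
\end{theo}

The factor $7$ has an explanation. An abelian threefold $A$ is locally an affine space, and its closed straight lines are the elliptic curves. So Segre's problem makes sense for a smooth ample surface $X\subset A$, where one compares $\sum X.G$, summed over the elliptic curves $G\subset X$, with $X^3$. For $N$ lines on a surface of degree $d$ in $\PP^3$ the corresponding ratio is $dN/d^3=N/d^2$.

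Along $G$, the tangent planes of $X$ vary in a pencil and define the Gauss map $G\to\PP^1$. We call $G$ \emph{non-degenerate} if this map has ramification indices at most three and its Schwarzian derivative has no multiple zeroes (Definition \ref{def:nondeg}).

\begin{theo}\label{thm3}
Let $X$ be a smooth ample surface in an abelian threefold. Then the non-degenerate elliptic curves $G\subset X$ satisfy
\begin{equation}\label{eq:seven}
\sum_G X.G\;\leq\;7\,X^3.
\end{equation}
For every possible value of $X^3$, that is, for every positive multiple of $6$, there is a surface attaining equality.
\end{theo}

The surfaces $X_d$ of Theorem \ref{thm1} are quotients of surfaces which attain equality in \eqref{eq:seven}.

We should be clear about what is not achieved here. We do not determine $M(d)$, and we improve neither side of \eqref{eq:known}. We also do not know whether \eqref{eq:seven} survives when degenerate curves are included. For $M(d)$ itself, Theorem \ref{thm3} limits the available methods: an argument which applies to abelian threefolds as well as to $\PP^3$ cannot bring the coefficient $11$ in \eqref{eq:known} below $7$ (see Remark \ref{rem:barrier}).

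Several ingredients are borrowed. Pulling back a small configuration by maps with few critical values is the idea behind the constructions of Hirzebruch \cite{Hirzebruch} and Chmutov \cite{Chmutov}. Our maps are symmetric powers, as in Ueda \cite{Ueda}, of maps of Latt\`es type \cite{Milnor}. The configuration to be pulled back was suggested by the $21$ involutions of Klein's quartic curve \cite{Elkies}. The upper bound adapts the classical count of five-point tangents \cite[Ch.~11]{EH} and uses a positivity argument in the manner of \cite{FL}.

The paper is organized as follows. Section \ref{s:septic} introduces a reducible plane septic on which all our constructions rest. Theorems \ref{thm1} and \ref{thm2} are derived from it in Sections \ref{s:surfaces} and \ref{s:curves}. Section \ref{s:bound} establishes the inequality \eqref{eq:seven}, and Section \ref{s:sharp} shows that it is sharp.

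\begin{conv}
We work over $\CC$. By an elliptic curve in an abelian variety we mean any translate of a one-dimensional abelian subvariety.
\end{conv}

\section{A special plane septic}\label{s:septic}

Throughout the paper we fix
\[
a=\frac{1+\sqrt{-7}}2,\qquad \Sigma=\{a,\,-a,\,a^{-1},\,-a^{-1}\}\subset\PP^1.
\]
From $a^2-a+2=0$ we get
\begin{equation}\label{eq:a}
|a|=\sqrt2\qquad\text{and}\qquad a^3+a=-2.
\end{equation}
Let $s\colon E\to\PP^1$ be the double cover branched at $\Sigma$. We take a ramification point as the origin of $E$, so that $s$ is the quotient by $\pm1$.

Write $s_i=u_i/v_i$ for the coordinates on $(\PP^1)^3$. Sending a point to the coefficients of the polynomial $\prod_i(v_iz+u_i)$ gives the quotient map
\[
q\colon(\PP^1)^3\to\Sym^3\PP^1=\PP^3,\qquad q^*\OO(1)=\OO(1,1,1).
\]
The composition
\[
\psi=q\circ(s\times s\times s)\colon E^3\to\PP^3
\]
is the quotient by the group $\mathcal W$ of order $48$ generated by permutations and sign changes of the factors.

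We call a point of $(\PP^1)^3$, and also its image in $\PP^3$, \emph{good} if its three coordinates are distinct and lie outside $\Sigma$. Both $q$ and $\psi$ are \'etale over the good points.

Let $\Pi\subset\PP^3$ be the plane on which the first and the last coefficient agree. Its pull-back $T=q^*\Pi$ is the surface
\[
T:\quad u_1u_2u_3=v_1v_2v_3,\qquad\text{in short}\quad s_1s_2s_3=1.
\]

\begin{lemm}\label{lem:smooth}
The divisor $\widetilde T=\psi^*\Pi\subset E^3$ is smooth.
\end{lemm}

\begin{proof}
The map $s$ is unramified outside $\Sigma$. Hence it suffices to find, at each point of $T$, an index $i$ such that $s_i\notin\Sigma$ and the $i$-th partial derivative of a local equation of $T$ does not vanish.

If all $s_i$ lie in $\CC^*$, then all three partials are non-zero. By \eqref{eq:a}, the absolute value of a product of three elements of $\Sigma$ is an odd power of $\sqrt2$. So some $s_i$ lies outside $\Sigma$.

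Otherwise both sides of the equation of $T$ vanish, and we may assume that $s_1=0$ and $s_2=\infty$. With $w=1/s_2$, the local equation reads $s_1u_3-wv_3=0$. One of its partials with respect to $s_1$ and $w$ is non-zero, and $0,\infty\notin\Sigma$.
\end{proof}

Consider the following four curves on $T$, where we always take closures:
\begin{align*}
\Gamma_1&=\{(t,\,0,\,\infty)\},\\
\Gamma_2&=\{(t,\,1/t,\,1)\},\\
\Gamma_3&=\{(t,\,-1/t,\,-1)\},\\
\Gamma_4&=\{\,s_1^2+s_2^2=a^2(1+s_1^2s_2^2),\ \ s_3=1/(s_1s_2)\,\}.
\end{align*}
The first equation of $\Gamma_4$ is Edwards' normal form of an elliptic curve \cite{Edwards}. The next lemma is the reason for our choice of $a$.

\begin{lemm}\label{lem:edwards}
The curve $\Gamma_4$ is smooth of genus one. The functions $s_1,s_2,s_3$ have degrees $2,2,4$ on it, and all their ramification indices over $\Sigma$ are even.
\end{lemm}

\begin{proof}
The curve $\Gamma_4$ is the graph of $s_3$ over the curve
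\[
s_2^2\,(1-a^2s_1^2)=a^2-s_1^2
\]
of bidegree $(2,2)$. The latter is a smooth double cover of the $s_1$-line, branched exactly at $\Sigma$. By symmetry, the same holds for $s_2$.

At the zeroes and poles of either of $s_1,s_2$, the other function takes a value in $\Sigma$. Hence $p=s_1s_2$ has degree four. Using $a^2(a+a^{-1})=-2$ from \eqref{eq:a}, we compute on $\Gamma_4$ that
\begin{align*}
(s_1+s_2)^2&=a^2p^2+2p+a^2=a^2(p-a)(p-a^{-1}),\\
(s_1-s_2)^2&=a^2p^2-2p+a^2=a^2(p+a)(p+a^{-1}).
\end{align*}
So for each $\sigma\in\Sigma$, all zeroes of $p-\sigma$ have even order. Since $\Sigma$ is stable under inversion, the claim for $s_3=1/p$ follows.
\end{proof}

\begin{lemm}\label{lem:lift}
Each $\Gamma_i$ is the image under $s\times s\times s$ of an elliptic curve $G_i\subset E^3$.
\end{lemm}

\begin{proof}
Let $B$ be a smooth curve of genus one and let $h\colon B\to\PP^1$ have only even ramification indices over $\Sigma$. Then the normalization of $B\times_{\PP^1}E$ is unramified over $B$. Thus $h$ lifts to $E$ after we replace $B$ by a connected unramified cover, which again has genus one. Constant maps lift trivially.

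Each $\Gamma_i$ is parametrized by a curve of genus one in such a way that every coordinate is of one of these two kinds. For $i=4$ this is Lemma \ref{lem:edwards}. For $i\leq3$ take $B=E$ and $t=s$, and note that $\Sigma$ is stable under $t\mapsto\pm1/t$. Lifting the coordinates one after the other gives a non-constant map from a curve of genus one to $E^3$. Its image is the required curve.
\end{proof}

\begin{prop}\label{prop:septic}
The reduced curve $C=q(\Gamma_1)\cup\dots\cup q(\Gamma_4)\subset\Pi$ has the following properties.
\begin{enumerate}
\item[a)] All but finitely many points of $C$ are good.
\item[b)] $C$ has degree seven. It consists of three lines and a quartic.
\item[c)] $\widetilde C=\psi^{-1}(C)$ is a finite union of elliptic curves in $E^3$.
\end{enumerate}
\end{prop}

\begin{proof}
a) On each $\Gamma_i$ the coordinates are three different functions. The constant ones take values in $\{0,\infty,\pm1\}$, which is disjoint from $\Sigma$.

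b) With respect to $\OO(1,1,1)$ the curves $\Gamma_1,\dots,\Gamma_4$ have degrees $1,2,2,8$. By a), the degree of $\Gamma_i$ over its image is the order of its stabilizer in $\mathfrak S_3$. This stabilizer is trivial for $i=1$ and is generated by the transposition $(12)$ otherwise. So the images have degrees $1,1,1,4$. The three lines are distinct, because the corresponding pencils of divisors on $\PP^1$ have the base loci $\{0,\infty\}$, $\{1\}$ and $\{-1\}$.

c) The curve $\widetilde C$ is the union of the $\mathcal W$-orbits of $G_1,\dots,G_4$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:surfaces}

Choose an isogeny $\beta\colon E'\to E$ of degree $d$, for instance the dual of the quotient of $E$ by a subgroup of order $d$. Let $s'\colon E'\to\PP^1$ be the quotient by $\pm1$. Then $\beta$ descends to a map $\phi\colon\PP^1\to\PP^1$ of degree $d$ with
\[
\phi\circ s'=s\circ\beta.
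\]
Since $s\circ\beta$ is unramified outside $\Sigma$, all critical values of $\phi$ lie in $\Sigma$.

Consider the finite morphisms
\[
\Phi=\Sym^3\phi\colon\PP^3\to\PP^3,\qquad \psi'=q\circ(s'\times s'\times s')\colon E'^3\to\PP^3.
\]
Pulling back by $q$ shows that $\Phi^*\OO(1)=\OO(d)$. A good point has $d^3$ distinct preimages under $\Phi$, so $\Phi$ is \'etale over the good points. Writing $\boldsymbol\beta=\beta\times\beta\times\beta$, we have
\begin{equation}\label{eq:square}
\Phi\circ\psi'=\psi\circ\boldsymbol\beta.
\end{equation}
We define the surface of degree $d$
\[
X_d=\Phi^*\Pi.
\]

By \eqref{eq:square}, the divisor $\psi'^*X_d$ equals $\boldsymbol\beta^*\widetilde T$. It is smooth by Lemma \ref{lem:smooth}, since $\boldsymbol\beta$ is \'etale. If a local equation of $X_d$ had vanishing differential at a point of $X_d$, then the same would hold for its pull-back at every preimage of that point. Hence $X_d$ is smooth.

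Let $D$ be the scheme-theoretic preimage of $C$ under $\Phi$. By Proposition \ref{prop:septic}.b it is cut out on $X_d$ by a surface of degree $7d$. Every component of $D$ maps onto a component of $C$, so $D$ is generically reduced by Proposition \ref{prop:septic}.a. Being a divisor on a smooth surface, it is reduced.

Finally, \eqref{eq:square} gives
\[
\psi'^{-1}(D)=\boldsymbol\beta^{-1}(\widetilde C).
\]
This is a finite union of elliptic curves by Proposition \ref{prop:septic}.c. Every component of $D$ is the image of one of them and therefore has geometric genus at most one. \qed

\begin{rem}
The surface $X_d$ is quite explicit. For $b\in\PP^1$, let $\ell_b$ be a linear form defining the plane of those divisors which contain $b$. These planes are the osculating planes of a twisted cubic. For a suitable constant $\kappa\neq0$, the equation of $X_d$ is
\[
\prod_{\phi(b)=0}\ell_b\;=\;\kappa\prod_{\phi(b)=\infty}\ell_b.
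\]
The $d^2$ lines which are visible in this equation form the preimage of $q(\Gamma_1)$.
\end{rem}

\section{Plane curves with many rational points}\label{s:curves}

We keep the notation of Section \ref{s:surfaces} and assume that $d\geq4$. All curves and maps introduced so far can be defined over $\overline\QQ$.

Identify $\Sym^2\PP^1$ with $\PP^2$. For $\lambda\in\CC$, let $Y_\lambda\subset\PP^2$ be the pull-back under $\Sym^2\phi$ of the line
\[
\lambda\,u_1u_2=v_1v_2.
\]
The $Y_\lambda$ form a pencil of curves of degree $d$. One can view $Y_\lambda$ as the section of $X_d$ by the plane $\ell_b=0$, for any $b$ with $\phi(b)=\lambda$.

\begin{lemm}\label{lem:moduli}
All but finitely many $Y_\lambda$ are smooth, and each isomorphism class of smooth curves occurs for only finitely many $\lambda$.
\end{lemm}

\begin{proof}
Suppose that $\lambda\neq0$ and that $\lambda^{-1}$ is not a product of two elements of $\Sigma$. Then at each point of the graph $\lambda s_1s_2=1$, both partials of a local equation are non-zero and one coordinate lies outside $\Sigma$. So the pull-back of the graph under $\phi\times\phi$ is smooth. This is also the pull-back of $Y_\lambda$ to $(\PP^1)^2$, whence $Y_\lambda$ is smooth.

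The curve $Y_0$ consists of the $d$ lines $\{b+x\,:\,x\in\PP^1\}$ with $\phi(b)=\infty$. They are distinct, and no three of them are concurrent. As $d\geq4$, the curve $Y_0$ is singular and stable. The map from the pencil to the moduli space of stable curves thus meets both the interior and the boundary, so it is not constant.
\end{proof}

We put
\[
Z_\lambda=\{\,x_1+x_2\in\Sym^2\PP^1\ :\ q(\phi(x_1),\phi(x_2),\lambda)\in C\,\}\ \subset\ Y_\lambda.
\]

\begin{lemm}\label{lem:count}
For all but finitely many $\lambda$, the set $Z_\lambda$ has exactly $7d^2$ elements.
\end{lemm}

\begin{proof}
By Proposition \ref{prop:septic}, the curve $q^*C$ is a reduced complete intersection of divisors of types $(1,1,1)$ and $(7,7,7)$. Its degree over the third factor is therefore $14$. For all but finitely many $\lambda$, it has exactly $14$ points with $s_3=\lambda$, and all of them are good. They give seven unordered pairs $\{s_1,s_2\}$ with $s_1\neq s_2$ and $s_1,s_2\notin\Sigma$. Each pair has $d^2$ preimages under $\Sym^2\phi$.
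\end{proof}

\subsection*{Proof of Theorem \ref{thm2}}
The preimage of $\widetilde C$ under the isogeny
\[
\beta\times\beta\times\mathrm{id}\colon E'\times E'\times E\to E^3
\]
is a finite union of elliptic curves. Each of them either lies in a fibre of the third projection or is an unramified cover of $E$.

Let $n$ be a common multiple of the degrees of these covers. They all become trivial after base change by the multiplication map $[n]\colon E\to E$. That is, they split into the graphs of finitely many morphisms
\[
(f_j,g_j)\colon E\to E'\times E'.
\]
Consequently, for all but finitely many $P\in E$ we have
\begin{equation}\label{eq:points}
Z_{s(nP)}=\{\,s'(f_j(P))+s'(g_j(P))\,\}_j\ \subset\ \Sym^2\PP^1.
\end{equation}

Choose a number field $K$ over which $E,E',s,s',\beta$ and all $f_j,g_j$ are defined, and such that $E(K)$ contains a point of infinite order. For $P\in E(K)$ outside a finite set, the curve $Y_{s(nP)}$ and all the points \eqref{eq:points} are defined over $K$. The parameter $s(nP)$ takes infinitely many values. Lemmas \ref{lem:moduli} and \ref{lem:count} complete the proof. \qed

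\section{Bounding the elliptic curves in an abelian threefold}\label{s:bound}

Let $A$ be an abelian threefold with universal cover $V\cong\CC^3$. Let $X\subset A$ be a smooth ample surface and put $L=\OO_A(X)$.

For an elliptic curve $G\subset X$, the normal bundle of $G$ in $A$ is trivial of rank two. It surjects onto $L|_G$ because $X$ is smooth. This surjection defines the Gauss map
\[
\gamma\colon G\to\PP^1,\quad p\mapsto T_pX,\qquad \deg\gamma=X.G>0.
\]
It is the counterpart of the map of degree $d-1$ on a line whose ramification is studied in \cite{Segre} and \cite{RS20}. As $G$ is not rational, we have
\begin{equation}\label{eq:two}
X.G\geq2.
\end{equation}
In a linear coordinate $x$ on $G$, the Schwarzian derivative of $\gamma$ is
\[
S(\gamma)=\frac{\gamma'''}{\gamma'}-\frac32\Big(\frac{\gamma''}{\gamma'}\Big)^2.
\]
It does not depend on the choice of a projective coordinate on the target.

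\begin{defi}\label{def:nondeg}
The curve $G$ is \emph{non-degenerate} if all ramification indices of $\gamma$ are at most three and all zeroes of $S(\gamma)$ are simple.
\end{defi}

\subsection{Five-point tangents}
Let $F=A\times\PP(V)$ be the fivefold of pairs consisting of a point and a direction, and let $\xi$ be the hyperplane class of $\PP(V)$. A point $(p,[v])\in F$ determines the subscheme $\{p+tv \bmod t^5\}$ of $A$. The sections of $L$ on these subschemes form a vector bundle $\cP$ of rank five on $F$. The order of vanishing in $t$ gives a filtration by subbundles
\begin{equation}\label{eq:filtration}
\cP=\cP_0\supset\cP_1\supset\dots\supset\cP_5=0,\qquad \cP_j/\cP_{j+1}\cong L\boxtimes\OO(j).
\end{equation}
Therefore
\begin{equation}\label{eq:c5}
\deg c_5(\cP)=\prod_{j=0}^4(L+j\xi)=35\,X^3.
\end{equation}

The equation of $X$ induces a section of $\cP$. Its zero scheme $Z$ parametrizes the germs of lines which have contact at least five with $X$. The normal cone $C_ZF$ is a subscheme of pure dimension five of the total space of $\cP$, and
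\begin{equation}\label{eq:cone}
\deg c_5(\cP)=\deg 0^*[C_ZF],
\end{equation}
where $0^*$ denotes intersection with the zero section (see \cite[\S6.1 and Prop.~14.1]{Fulton}).

We have no control over most components of $Z$, but the following lemma allows us to discard them.

\begin{lemm}\label{lem:positive}
Every five-dimensional subvariety $Q$ of the total space of $\cP$ satisfies $\deg 0^*[Q]\geq0$.
\end{lemm}

\begin{proof}
The map $0^*$ is the composition of the intersections with the Cartier divisors $\cP_{j+1}\subset\cP_j$. By \eqref{eq:filtration}, the line bundle of such a divisor is the pull-back of $L\boxtimes\OO(j)$. Its square is globally generated, because $L^{2}$ is.

A subvariety which is not contained in the divisor meets it in an effective cycle. For a subvariety contained in it, the intersection is given by the first Chern class of the line bundle, so twice the intersection is represented by an effective cycle. Thus each of the five steps takes effective $\QQ$-cycles to classes of effective $\QQ$-cycles.
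\end{proof}

\subsection{The contribution of an elliptic curve}
An elliptic curve $G\subset X$ with direction $[v]$ lifts to the curve
\[
\widehat G=G\times\{[v]\}\subset Z.
\]
Its normal bundle $N$ in $F$ is trivial of rank four. Differentiating the section of $\cP$ along $\widehat G$ gives a homomorphism
\[
\delta\colon N\to\cP|_{\widehat G}.
\]

\begin{lemm}\label{lem:delta}
The map $\delta$ is injective on all but finitely many fibres. It is injective on every fibre if and only if $G$ is non-degenerate.
\end{lemm}

\begin{proof}
Fix $p\in G$. Choose linear coordinates $x,y,z$ centred at $p$ such that $G$ is the $x$-axis and $T_pX=\{z=0\}$. Near $p$, the surface $X$ is a graph
\[
z=g(x,y)=y\,\gamma(x)+O(y^2).
\]
Here $\gamma$ is the Gauss map in an affine coordinate, and $\gamma(0)=0$.

The lines close to $G$ are given by $y=b_0+b_1x$, $z=c_0+c_1x$, and $(x,b_0,b_1,c_0,c_1)$ are local coordinates on $F$. In these coordinates, the section of $\cP$ is the $4$-jet with respect to $x$ of
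\[
g(x,b_0+b_1x)-c_0-c_1x.
\]
The linear part of this function in $b_0,b_1,c_0,c_1$ is $(b_0+b_1x)\gamma-c_0-c_1x$. Since $\gamma$ is a non-constant elliptic function, it is not a M\"obius function of $x$. So the space
\[
U=\langle1,\ x,\ \gamma,\ x\gamma\rangle
\]
has dimension four, and $\delta$ is injective at $p$ exactly when no non-zero element of $U$ vanishes there to order five or more.

If $\gamma$ has ramification index $e\geq2$ at $p$, then the vanishing orders in $U$ are $0,1,e,e+1$. The condition thus reads $e\leq3$.

Suppose that $\gamma$ is unramified at $p$. Composing $\gamma$ with a M\"obius transformation fixing $0$ multiplies $U$ by a unit and leaves $S(\gamma)$ unchanged. So we may assume that
\[
\gamma=x+\kappa x^k+\cdots,\qquad\kappa\neq0,\quad k\geq3.
\]
The vanishing orders in $U$ are then $0,1,2,k$, while $S(\gamma)$ vanishes to order $k-3$. The condition thus says that $S(\gamma)$ has at most a simple zero at $p$.

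As $S(\gamma)$ has poles at the ramification points, both claims follow.
\end{proof}

Let $N'\subset\cP|_{\widehat G}$ be the saturation of $\delta(N)$, a subbundle of rank four, and put
\[
\tau(G)=\operatorname{length}\big(N'/\delta(N)\big)=\deg N'.
\]
By Lemma \ref{lem:delta}, we have $\tau(G)=0$ precisely for the non-degenerate curves. Hence \eqref{eq:seven} is a special case of the following inequality, which needs no assumption on the curves.

\begin{prop}\label{prop:bound}
Every finite set of elliptic curves $G\subset X$ satisfies
\[
\sum_G\big(5\,X.G-\tau(G)\big)\;\leq\;35\,X^3.
\]
\end{prop}

\begin{proof}
At a point of $\widehat G$ where $\delta$ is injective, four of the local equations of $Z$ have independent differentials. Near such a point we therefore have $Z=\widehat G$ as schemes, and the normal cone is $\delta(N)$. It follows that the total space of $N'$ is a component of $C_ZF$ of multiplicity one. Different curves $G$ give different components.

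Since $\xi.\widehat G=0$, the filtration \eqref{eq:filtration} shows that
\[
\deg0^*[N']=\deg\big(\cP|_{\widehat G}/N'\big)=5\,X.G-\tau(G).
\]
By Lemma \ref{lem:positive}, the remaining components of $C_ZF$ contribute non-negatively to \eqref{eq:cone}. Now apply \eqref{eq:c5}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s:sharp}

It remains to exhibit surfaces which attain equality in \eqref{eq:seven}. We return to the smooth ample surface $\widetilde T=\psi^*\Pi\subset E^3$ of Section \ref{s:septic}. The map $\psi$ has degree $48$ and is \'etale over the generic points of $C$. Hence
\begin{equation}\label{eq:48}
\widetilde T^3=48,\qquad \widetilde T.\widetilde C=7\cdot48.
\end{equation}

The non-trivial translations by $E[2]$ descend to the three M\"obius transformations which permute $\Sigma$ by double transpositions. These are $t\mapsto-t$ and $t\mapsto\pm1/t$. Let $\Lambda\subset E[2]^3$ be the subgroup of order eight which induces the maps
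\[
(s_1,s_2,s_3)\mapsto(\epsilon_1s_1^{\eta},\,\epsilon_2s_2^{\eta},\,\epsilon_3s_3^{\eta}),\qquad \epsilon_i,\eta\in\{\pm1\},\quad\epsilon_1\epsilon_2\epsilon_3=1.
\]
These maps preserve $T$. The equations of the $\Gamma_i$ show that they also preserve $q^{-1}(C)$. So we obtain a smooth ample surface
\[
\Theta=\widetilde T/\Lambda\ \subset\ J=E^3/\Lambda
\]
which contains the union of elliptic curves $\widetilde C/\Lambda$. By \eqref{eq:48},
\begin{equation}\label{eq:42}
\Theta^3=6,\qquad\Theta.(\widetilde C/\Lambda)=42.
\end{equation}

\begin{lemm}\label{lem:21}
The curve $\widetilde C/\Lambda$ consists of $21$ elliptic curves $G$, each with $\Theta.G=2$.
\end{lemm}

\begin{proof}
We count the directions of the components of $\widetilde C$.
\begin{itemize}
\item The $\mathcal W$-orbit of $G_1$ gives the three coordinate axes.
\item The direction of $G_2$ has exactly two non-zero coordinates, so its orbit has at least six elements.
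\item The direction $(w_1:w_2:w_3)$ of $G_4$ satisfies $|w_1|^2:|w_2|^2:|w_3|^2=2:2:4$ by Lemma \ref{lem:edwards}, so its orbit has at least twelve elements.
\end{itemize}
Thus $\widetilde C/\Lambda$ has at least $21$ components. The claim follows from \eqref{eq:two} and \eqref{eq:42}.
\end{proof}

\begin{lemm}\label{lem:nondeg}
All $21$ curves are non-degenerate.
\end{lemm}

\begin{proof}
Let $G$ be one of them. Its Gauss map has degree two. Up to a translation and a M\"obius transformation, it is therefore the Weierstrass function $\wp$ of $G$. From $\wp'''=12\wp\wp'$ and the duplication formula we obtain
\[
S(\wp)(x)=12\wp(x)-6\big(\wp(2x)+2\wp(x)\big)=-6\,\wp(2x).
\]
This function has a multiple zero only if $g_3=0$, that is, only if $G$ has complex multiplication by $\mathbb Z[\sqrt{-1}]$.

On the other hand, $G$ is isogenous to $E$. A cross ratio of $\Sigma$ is
\[
\mu=\Big(\frac{a^2-1}{a^2+1}\Big)^2=(a+1)^2=3a-1,
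\]
and $\mu(1-\mu)=16$. Hence
\[
j(E)=256\,\frac{(1-16)^3}{16^2}=-3375.
\]
So $E$ has complex multiplication by the ring of integers of $\QQ(\sqrt{-7})$, which rules out the exceptional case.
\end{proof}

By \eqref{eq:42} and Lemma \ref{lem:nondeg}, the surface $\Theta$ attains equality in \eqref{eq:seven}.

Now let $X$ be the preimage of $\Theta$ under an isogeny $A\to J$ of degree $n\geq1$. Then $X$ is smooth and ample with $X^3=6n$, and the preimages of the $21$ curves have total degree $42n$. Their components are non-degenerate, since this is a local condition in linear coordinates. Finally, Riemann--Roch gives $X^3=6\chi(\OO_A(X))$ for any divisor $X$ on an abelian threefold $A$, so all possible values of $X^3$ are covered. \qed

\begin{rem}
The surface $\psi'^*X_d\subset E'^3$ of Section \ref{s:surfaces} is the preimage of $\Theta$ under an isogeny of degree $8d^3$. So $X_d$ is the quotient by $\mathcal W$ of an extremal surface for Theorem \ref{thm3}.
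\end{rem}

\begin{rem}
Being a smooth principal polarization, $\Theta$ is the theta divisor of a plane quartic. The $21$ curves of Lemma \ref{lem:21} have distinct directions and give $21$ double covers from the quartic onto elliptic curves. Klein's curve is the only quartic with that many involutions. In the model $\Theta=\Sym^2$ of the quartic, the elliptic curve belonging to an involution $\iota$ is $\{p+\iota(p)\}$. This description was not used in the proofs.
\end{rem}

\begin{rem}\label{rem:barrier}
The leading coefficient $11$ in \eqref{eq:known} comes from two pieces of information. One is the local differential equation satisfied by lines. The other is that, up to terms of lower order in $d$, the canonical class of the surface agrees with its normal bundle. Both are available in an abelian threefold, where the ratio $7$ occurs in every degree. A proof that the Fermat surface is asymptotically optimal for lines, if this is true, must therefore use some property of $\PP^3$ which abelian threefolds lack.
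\end{rem}

\end{document}
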